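\documentclass[onecolumn,amsmath,amssymb,aps,pre,notitlepage]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\att}{\mathcal{A}}
\newcommand{\Eu}{E^{\mathrm u}}
\newcommand{\Es}{E^{\mathrm s}}
\newcommand{\vu}{v^{\mathrm u}}

\begin{document}

\title{Proof of hyperbolicity of chaos and hyperchaos in a time-delay oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a van der Pol oscillator with modulated excitation and quadratic delayed feedback has a uniformly hyperbolic attractor for every noninteger ratio of the delay to the modulation period, in a regime of slow modulation, fast carrier and weak feedback. The attractor is a solenoid whose degree and number of expanding directions are found explicitly. Three cases occur. In the first, the predicted phase doubling is established, with any number of positive Lyapunov exponents. In the second, the phase is multiplied by a higher power of two, and arbitrarily many exponents can be positive while the ratio stays below $3/2$. In the third the ratio is an integer, and the pulses fade.
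\end{abstract}

\maketitle

A chaotic attractor is uniformly hyperbolic when small perturbations of each of its trajectories split into exponentially growing and exponentially decaying parts, with bounds common to the whole attractor. The standard example is the Smale-Williams solenoid~\cite{Smale,Williams,Katok}. Chaos of this kind survives small changes of the equations, which is the property one wants from a practical generator. Solenoids are known to be born in certain bifurcations of flows~\cite{Turaev}, and Kuznetsov showed how to obtain one from ordinary oscillators~\cite{Kuz05}: the oscillations are switched on and off, and each new pulse is seeded by a signal carrying twice the phase of an earlier one. Many devices have been designed on this principle~\cite{Book}.

The phase argument by itself does not control the remaining directions in the state space, so hyperbolicity has to be checked separately. One way is to verify invariant cones~\cite{KuzSat}. For two coupled oscillators Wilczak turned this into a computer-assisted proof~\cite{Wilczak}. Another way is to compute the angles between expanding and contracting subspaces along a long orbit~\cite{Lai,Kup12}. This is feasible in high dimensions, but it samples only finitely many points of the attractor.

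For time-delay systems, whose state space is infinite-dimensional, the angle test was developed by Kuptsov and Kuznetsov~\cite{KK16,KK18}. Their first example was the oscillator of Kuznetsov and Ponomarenko~\cite{KuzPon},
\begin{equation}
\label{eq:main}
\ddot X-[A\cos(2\pi t/T)-X^2]\dot X+\omega_0^2X
=\epsilon X(t-\tau)\dot X(t-\tau)\cos\omega_0t .
\end{equation}
At $\tau=(k-\frac12)T$ it is expected to have a hyperbolic attractor with $k$ positive Lyapunov exponents close to $(\ln2)/(kT)$~\cite{Baranov,KK20}. The test supports this for $k=1$ and $k=2$~\cite{KK16,KK20}, and Ref.~\cite{KK20} points out that a proof is lacking. Rigorous work on chaos in delay equations has mostly dealt with invariant sets near transverse homoclinic orbits~\cite{HaleLin,Steinlein}. This includes the recent computer-assisted proof for the Mackey-Glass equation~\cite{Henot}. Such sets are chaotic, but need not attract.

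In this paper we prove the existence of a uniformly hyperbolic attractor for the full equation~\eqref{eq:main} in an asymptotic range of parameters. The proof covers every $k$ and every noninteger $\tau/T$. It also shows that phase doubling is the correct description for only half of the delays.

Let us first state the result. We use the dimensionless parameters
\[
d=\tau/T,\qquad L=AT/2,\qquad \omega=\omega_0T,\qquad \eta=\epsilon T\sqrt A/4,
\]
and assume that, for a small $\nu>0$,
\begin{equation}
\label{eq:regime}
L\ge1/\nu,\qquad \omega\ge L^2/\nu,\qquad \ee^{-\nu L}\le\eta\le\nu .
\end{equation}
For instance, with $\omega_0$ fixed, $A=T^{-2/3}$ and $\epsilon=1/T$, this holds for all large $T$. Introduce the time $s=t/T+\frac14$ and the complex amplitude
\[
z=\frac{X-\ii\dot X/\omega_0}{2\sqrt A}\,\ee^{-\ii\chi},\qquad \chi=\omega_0(t+2\tau).
\]
The $n$th active stage is $n\le s\le n+\frac12$, and a damping stage follows it. The phase of the $n$th pulse is $\phi_n=\arg z(n+\frac14)$, so it is measured at $t=nT$. Equation~\eqref{eq:main} is treated as a first-order system. Its state $\mathbf z(s)$ is the continuous segment of $z$ over $[s-d,s]$, with the maximum norm $\|\cdot\|$.

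For a noninteger $d>0$ with integer part $\lfloor d\rfloor$ and fractional part $\{d\}$, set
\begin{equation}
\label{eq:jk}
j=\left\lceil\frac1{2\{d\}}\right\rceil,\qquad k=j\lfloor d\rfloor+1,\qquad q=2^j,\qquad \Lambda=q^{1/k}.
\end{equation}
Let $\Sigma$ be the set of two-sided sequences of angles satisfying
\begin{equation}
\label{eq:solenoid}
\Theta_n=q\,\Theta_{n-k}\pmod{2\pi},
\end{equation}
with the product topology. This is the solenoid generated by an expanding map of degree $q$ of the $k$-dimensional torus. For $j=k=1$ it is the Smale-Williams solenoid.

\medskip\noindent
\textbf{Theorem.} \emph{Let $D$ be a compact set of positive noninteger numbers on which $j$ and $k$ are constant. There are $\nu_0,C>0$, depending only on $D$, such that for $d\in D$ and parameters obeying~\eqref{eq:regime} with $\nu\le\nu_0$, Eq.~\eqref{eq:main} has a family $\att$ of solutions, defined for all times, with the following properties. Here $\xi=C\nu^{1/(2k+1)}<\min(\frac12,\Lambda-1)$, and $K$ depends on the parameters but not on the solution or the time.}

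\emph{(i) With the topology of uniform convergence on bounded intervals, $\att$ is homeomorphic to $\Sigma$, and $|\phi_n-\Theta_n|\le C\nu$ for all $n$. If the equation is $T$-periodic, i.e., $\omega\in2\pi\mathbb Z$, the states of these solutions at $t=0$ form a compact invariant set of the stroboscopic map, on which this map is topologically conjugate to the shift on $\Sigma$.}

\emph{(ii) If at some time $s_0$ the state of a solution $\tilde z$ is within $1/K$ of the state of a member of $\att$, then there is $z\in\att$ with $\|\tilde{\mathbf z}(s)-\mathbf z(s)\|\le K\xi^{s-s_0}$ for $s\ge s_0$.}

\emph{(iii) Along each $z\in\att$ the state space is a direct sum of closed real subspaces $\Eu(s)$ and $\Es(s)$, with $\dim\Eu=k$. The variational equation maps $\Eu$ onto $\Eu$ and $\Es$ into $\Es$. For $s\ge s_0$ its nonzero solutions $v$ satisfy}
\begin{align*}
K^{-1}(\Lambda-\xi)^{s-s_0}\le\|\mathbf v(s)\|/\|\mathbf v(s_0)\|&\le K(\Lambda+\xi)^{s-s_0}&&\text{if }\mathbf v(s_0)\in\Eu(s_0),\\
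\|\mathbf v(s)\|/\|\mathbf v(s_0)\|&\le K\xi^{s-s_0}&&\text{if }\mathbf v(s_0)\in\Es(s_0).
\end{align*}

\emph{(iv) The angle between $\Eu$ and $\Es$, measured with the inner product of Ref.~\cite{KK16}, is at least $1/K$.}
\medskip

The numbers~\eqref{eq:jk} have a simple meaning. Pulse $n$ is seeded near $s=n$ by the signal emitted near $n-d$. If that moment falls inside a damping stage, the oscillator was then making weak forced oscillations, driven by the square of the signal emitted near $n-2d$. Thus the damped oscillator acts as a relay that doubles the phase once more. The integer $j$ is the least one with $j\{d\}\ge\frac12$. Hence $n-d,\dots,n-(j-1)d$ lie strictly inside damping stages, while
\[
n-jd=n-k+s_*,\qquad s_*=1-j\{d\}\in(0,\tfrac12],
\]
belongs to the active stage of pulse $n-k$. The proof follows the signal along this chain.

We begin with the exact equation for $z$. With $a(s)=\sin2\pi s$ and a prime for $\dd/\dd s$, substitution in Eq.~\eqref{eq:main} gives
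\begin{equation}
\label{eq:z}
z'=L(a-|z|^2)z+L\sum_{m=2,-2,-4}Z_m\ee^{\ii m\chi}+\eta f,\qquad f(s)=F(s,z(s-d)),
\end{equation}
where $Z_2=-z^3$, $Z_{-2}=-(a-|z|^2)\bar z$, $Z_{-4}=\bar z^3$, and
\[
F(s,c)=c^2(1+\ee^{2\ii\omega_0t})-\bar c^{\,2}\ee^{-2\ii\chi}(1+\ee^{-2\ii\omega_0t}).
\]
For fixed $c$, the difference $F-c^2$ consists of three harmonics in $s$, of frequencies $2\omega$, $-2\omega$ and $-4\omega$.

It is convenient to estimate solutions and their differences together. Take two solutions with $|z|,|\tilde z|\le2$ and a number $M>0$ such that $|z-\tilde z|\le M$ at all the times involved, including the delayed ones. If a quantity takes the values $Q$ and $\tilde Q$ on these solutions, put
\[
[Q]=\max\{|Q|,\,|\tilde Q|,\,|Q-\tilde Q|/M\},
\]
and write $Q=\OO(\alpha)$ for $[Q]\le C\alpha$. From now on $C$ denotes positive constants depending only on $D$, and $\nu$ is small enough in terms of $D$. A quantity with $Q=\tilde Q$ is called common. Estimates for one solution correspond to $\tilde z=z$.

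The expression $[\,\cdot\,]$ is a norm, and $[Q_1Q_2]\le2[Q_1][Q_2]$. If $[Q_1],[Q_2]\le C$ and $\Psi$ is smooth near a fixed compact set containing their values, then $[\Psi(Q_1)-\Psi(Q_2)]\le C[Q_1-Q_2]$. To see this, extend $\Psi$ to a smooth function of compact support and integrate its derivative along the segment from $Q_2$ to $Q_1$.

The sum in Eq.~\eqref{eq:z} is removed by the usual first-order averaging substitution~\cite{Bogoliubov},
\[
\zeta=z-\frac L{\ii\omega}\sum_m\frac{Z_m}m\ee^{\ii m\chi}.
\]
Since $[Z_m]\le C[z]$, we have $z-\zeta=\OO(\nu[\zeta]/L)$. With $\kappa=\eta/L$ we obtain
\begin{equation}
\label{eq:zeta}
\zeta'=L(a-|\zeta|^2)\zeta+g,\qquad g=\eta f+R,\qquad R=\OO(\nu[\zeta]+\nu\kappa[f]).
\end{equation}
Indeed,
\[
R=L\{(a-|z|^2)z-(a-|\zeta|^2)\zeta\}-\frac L{\ii\omega}\sum_m\frac{Z_m'}m\ee^{\ii m\chi},
\]
and $[Z_m']\le C(L[z]+\eta[f])$ by Eq.~\eqref{eq:z}. In particular $g=\OO(\nu)$, so $|\zeta|'\le-L/2$ whenever $|\zeta|\ge\frac54$ and $|z|\le2$. Call a function admissible if $|z|<2$ and $|\zeta|<\frac32$. An admissible initial function generates a solution that is admissible for all later times. After one unit of time it satisfies $|\zeta|\le\frac54$ and $|z|\le\frac32$. All solutions below are admissible.

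Let $G(s)=\pi^{-1}\sin^2\pi s$, so that $G'=a$, and let $U(s,u)=\ee^{L(G(s)-G(u))}$. The function $|\zeta|^2\zeta$ is the gradient of the convex function $|\zeta|^4/4$. Therefore the cubic term in Eq.~\eqref{eq:zeta} can increase neither $|\zeta|$ nor $|\zeta-\tilde\zeta|$. Dropping it and absorbing the term $\nu[\zeta]$ by the Gronwall inequality, we get for $s_1\le s\le s_1+1$
\begin{equation}
\label{eq:linear}
[\zeta(s)]\le CU(s,s_1)[\zeta(s_1)]+C\eta\int_{s_1}^sU(s,u)[f(u)]\,\dd u .
\end{equation}
We also need the elementary bounds
\begin{equation}
\label{eq:G}
\begin{gathered}
|G(s)-G(u)|\ge(s-u)^2\quad\text{for $s,u$ in the same stage},\\
\tfrac12a(s)(s-u)\le G(s)-G(u)\le a(s)(s-u)+\pi(s-u)^2\quad\text{for }0\le u\le s\le\tfrac12 .
\end{gathered}
\end{equation}
The first follows from $\pi(G(s)-G(u))=\sin\pi(s-u)\sin\pi(s+u)$. The second follows from the concavity of $a$ on $[0,\frac12]$ and $|a'|\le2\pi$.

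Fix a small $\sigma>0$ depending only on $D$, and call an interval of half-width $p\sigma$ a window of order $p$. We require that $(j+3)\sigma\le\min(s_*,\frac18)$ and that $a\le-1/C$ in the windows of order $j+1$ around $-d,\dots,-(j-1)d$. One more requirement of the same kind is stated below, where initial functions are constructed.

The shape of a developed pulse will be $r=S^{-1/2}$, and errors will be measured against a weight $h\le1$:
\[
S(s)=2L\int_0^sU(s,u)^{-2}\,\dd u,\qquad h(s)=\bigl(\max\{\tfrac12-s,0\}+L^{-1/2}\bigr)^{1/2},\qquad 0\le s\le1 .
\]
Differentiation gives $r'=L(a-r^2)r$. The lower bounds in~\eqref{eq:G} give $S\le\min(2/a,C\sqrt L)$ on $(0,\frac12]$. The upper bound, used for $s-u\le1/(La(s)+\sqrt L)$, gives $1/S\le C(a+L^{-1/2})$ on $[2\sigma,\frac12]$. Since $r$ decreases on $[\frac12,1]$, it follows that
\begin{equation}
\label{eq:r}
\int_0^{1/2}\sqrt S\,\dd s\le C,\qquad r\le Ch\ \text{ on }[2\sigma,1],\qquad r\ge h/C\ \text{ on }[2\sigma,\tfrac12].
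\end{equation}

Next we describe the signal that travels along the chain. Let $w(x)$ stand for any function of the form $C(1+\sqrt L|x|)^C$; like $C$, it may change from line to line. We say that the pair of solutions carries a signal $(c,\beta)$ in the window of order $p$ around $s_c$ if
\begin{equation}
\label{eq:signal}
z(s_c+x)=b\{\rho(x)c+\OO(\beta w(x))\},\qquad |x|\le p\sigma .
\end{equation}
Here $c$ is a constant phase factor with $|c|=|\tilde c|=1$ and $[c]\le C$. The number $b$ and the function $\rho\ge0$ are common, and
\[
\kappa^C\le b\le1,\qquad \rho+|\rho'|/L\le w,\qquad \rho\ge1/C\ \text{ on }[-pL^{-1/2},0].
\]
A chain will start from one of two sources.

(I) The window lies in the initial interval, and $z=c$ there. Then $b=\rho=1$ and $\beta=0$.

(II) For some $n$, we have $[\ee^{\ii\phi_n}]\le1$ and $[z(n+s)-r(s)\ee^{\ii\phi_n}]\le\beta h(s)$ on $[2\sigma,1]$. Then the window of order $j+1$ around $n+s_*$ carries the signal $(\ee^{\ii\phi_n},\beta)$, with $b=h(s_*)$ and $\rho(x)=r(s_*+x)/b$. This follows from~\eqref{eq:r}, $|r'|\le CLr$, and $h(s_*+x)^2\le b^2(1+\sqrt L|x|)$.

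In both cases the constants in the definition of a signal are determined by $D$. The distance between the two solutions over one period is measured by
\[
m_n=\max_{0\le s\le1}|z(n+s)-\tilde z(n+s)|/h(s).
\]

\medskip\noindent
\textbf{Lemma.} \emph{There is $\beta_0>0$, depending only on $D$, with the following property. Let $1\le l\le j$, and let the window of order $j+1$ around $n-ld$ carry a signal $(c,\beta)$ of type (I) or (II), with $\beta\le\beta_0$. Suppose that $|z-\tilde z|\le M$ from the beginning of this window until $n+1$. Then}
\begin{gather}
\label{eq:shape}
z(n+s)=r(s)\ee^{\ii\phi_n}+\OO(\nu h(s)),\qquad 2\sigma\le s\le1,\\
\label{eq:phase}
\ee^{\ii\phi_n}=c^{2^l}+\OO(\beta+\nu),\\
\label{eq:dist}
m_n\le C|c-\tilde c|+C(\beta+\nu)M .
\end{gather}

\noindent\emph{Proof.} The initial phases of the fast harmonics play no role, so we take $n=0$. We write $\beta$ for $\beta+\nu$ and assume $\beta\le1$. A quantity is called negligible if its norm is at most $C\kappa^{-C}\ee^{-L/C}$. By~\eqref{eq:regime}, $L^{-1}\ln(1/\kappa)\le\nu+L^{-1}\ln L\to0$ as $\nu\to0$. So a negligible quantity is smaller than $\nu$ times any fixed power of $\kappa$. Also, $1+\sqrt L|u|\le(1+\sqrt L|x|)(1+\sqrt L|x-u|)$. Hence the convolution of $w$ with $L\ee^{-L|x|/C}$, or with $\sqrt L\ee^{-Lx^2}$, is again bounded by a function $w$.

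Consider first one relay. Let $s_c$ be one of $-d,\dots,-(l-1)d$, and let the window of order $p+1$ around $s_c-d$ carry a signal $(c,\beta)$. In the window of the same order around $s_c$,
\begin{equation}
\label{eq:force}
f(s_c+x)=b^2\{\rho(x)^2F(s_c+x,c)+\OO(\beta w)\},
\end{equation}
and $U(s,u)\le\ee^{-L(s-u)/C}$ for $u\le s$. Apply~\eqref{eq:linear} from the left end of this window. For $x\ge x_0=-(p+\frac12)\sigma$ the initial term is negligible. We obtain $[\zeta]\le\kappa b^2w$ from~\eqref{eq:force}, and $[\zeta]\le C\kappa$ from $[f]\le C$. Thus $R-L|\zeta|^2\zeta=\OO(\nu\kappa b^2w)$, and
\[
\zeta'=La\zeta+\eta b^2\{\rho^2F+\OO(\beta w)\}.
\]
Solve this equation from $x_0$. For $x\ge-p\sigma$ the initial term is again negligible. One integration by parts, with $|\rho'|\le Lw$, bounds the contribution of each fast harmonic of $F$ by $\eta b^2w/\omega\le\nu\kappa b^2w$. Consequently
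\[
\zeta(s_c+x)=\kappa b^2\{\rho_+(x)c^2+\OO(\beta w)\},\qquad
\rho_+(x)=L\int_{x_0}^xU(s_c+x,s_c+u)\rho(u)^2\,\dd u,
\]
and the same formula holds for $z$. We have $\rho_+\le w$ and $\rho_+'=L(a\rho_++\rho^2)$. Restricting the integral to $[x-1/L,x]$ shows that $\rho_+\ge1/C$ on $[-pL^{-1/2},0]$. So the window of order $p$ around $s_c$ carries the signal $(c^2,\beta)$. After $l-1$ relays, the window of order 2 around $-d$ carries a signal $(c_1,\beta)$ with $c_1=c^{2^{l-1}}$. Below, $b$ and $\rho$ refer to this last signal.

Now consider the seeding. Put $\mu=\eta b^2/\sqrt L$ and $H(s)=\ee^{-LG(s)}/\mu$. For $|s|\le\sigma$,
\[
\eta Hf=\sqrt L\,\ee^{-LG}\{\rho^2F(s,c_1)+\OO(\beta w)\},
\]
while $H$ is negligible for $\sigma\le|s|\le\frac12$. After integration by parts, the fast harmonics contribute $\OO(L/\omega)$ to the integral of this expression. Since $G\ge s^2$, we find for $0\le s\le\frac12$
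\begin{equation}
\label{eq:seed}
\eta\int_{-\sigma}^sHf\,\dd u=\lambda(s)c_1^2+\OO(\beta),\qquad
\eta\int_{-\sigma}^{1/2}H[f]\,\dd u\le C .
\end{equation}
Here $\lambda(s)=\int_{-\sigma}^{\min(s,\sigma)}\sqrt L\,\ee^{-LG}\rho^2\,\dd u$ is common and lies between $1/C$ and $C$. Inequality~\eqref{eq:linear}, applied from $-2\sigma$, gives $[\zeta]\le\mu w$ and $[\zeta]\le C\eta/\sqrt L$ on $[-\sigma,0]$. Hence $R-L|\zeta|^2\zeta=\OO(\nu\mu w)$ there. Integrating $(H\zeta)'=H(\eta f+R-L|\zeta|^2\zeta)$ yields
\begin{equation}
\label{eq:zero}
H(0)\zeta(0)=\eta\int_{-\sigma}^0Hf\,\dd u+\OO(\nu).
\end{equation}

Growth and saturation can be treated together. On $[0,\frac12]$ set $\Gamma=H\exp(L\int_0^s|\zeta|^2\dd u)$ and $y=\Gamma\zeta$. Then $y'=\Gamma g$ and $(\Gamma^2)'=-2La\Gamma^2+2L|y|^2$, so that
\begin{equation}
\label{eq:Gamma}
\Gamma(s)^2=H(s)^2+2L\int_0^sU(s,u)^{-2}|y(u)|^2\,\dd u .
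\end{equation}
The right side is the square of a Hilbert norm of the pair $(H(s),y)$. The triangle inequality for that norm gives
\begin{equation}
\label{eq:triangle}
|\Gamma-\tilde\Gamma|\le\sqrt S\max|y-\tilde y|,\qquad [\Gamma-H]\le Y\sqrt S,\qquad Y=\max[y],
\end{equation}
with maxima taken over $[0,\frac12]$. By~\eqref{eq:linear}, \eqref{eq:seed} and~\eqref{eq:zero}, $H[\zeta]\le C$ on this interval, and hence $\int_0^{1/2}H[R]\,\dd s\le C\nu$. Write $y'=\eta Hf+HR+(\Gamma-H)g$ and use~\eqref{eq:r} for the last term. This gives
\[
y(s)=\eta\int_{-\sigma}^sHf\,\dd u+\OO(\nu+\nu Y).
\]
Thus $Y\le C+C\nu Y$, so $Y\le C$, and
\begin{equation}
\label{eq:y}
y(s)=\lambda(s)c_1^2+\OO(\beta)\ \text{ on }[0,\tfrac12],\qquad
y(s)=y(\tfrac14)+\OO(\nu)\ \text{ on }[\sigma,\tfrac12].
\end{equation}
We choose $\beta_0$ so small that the first relation implies $|y|,|\tilde y|\ge1/C$. For $2\sigma\le s\le\frac12$ we have $S\ge1/C$, while $H^2$ and the part $u\le\sigma$ of the integral in~\eqref{eq:Gamma} are negligible. Therefore $\Gamma^2=S\{|y(\frac14)|^2+\OO(\nu)\}$, and both $\zeta$ and $z$ equal
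\[
r(s)\bigl\{y(\tfrac14)/|y(\tfrac14)|+\OO(\nu)\bigr\}.
\]
At $s=\frac14$ this gives $\ee^{\ii\phi_0}=y(\frac14)/|y(\frac14)|+\OO(\nu)$. We have proved~\eqref{eq:phase}, and~\eqref{eq:shape} for $s\le\frac12$.

On $[\frac12,1]$, inequalities~\eqref{eq:linear} and~\eqref{eq:G} and the equation for $r$ give
\[
[\zeta]+r\le CL^{-1/4}\ee^{-L(s-1/2)^2}+C\nu L^{-1/2}.
\]
So the integral of $B=L([\zeta]+r)^2$ over this stage is at most $C$. The deviation $\Delta=\zeta-r\ee^{\ii\phi_0}$ obeys $\Delta'=La\Delta+g+\OO(B[\Delta])$, and $\Delta(\frac12)=\OO(\nu L^{-1/4})$. Here $U(s,u)\le1$ for $u\le s$, and $\int_{1/2}^sU(s,u)[g]\,\dd u\le C\nu L^{-1/2}$. The Gronwall inequality gives $\Delta=\OO(\nu L^{-1/4})$, which completes~\eqref{eq:shape}.

On $[2\sigma,1]$ the bound required in~\eqref{eq:dist} follows from~\eqref{eq:shape} and~\eqref{eq:phase}. On $[0,2\sigma]$, where $h\ge\frac12$, use the identity
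\[
\zeta-\tilde\zeta=\{y-\tilde y+\tilde\zeta(\tilde\Gamma-\Gamma)\}/\Gamma .
\]
We have $\Gamma=|y|/|\zeta|\ge1/C$, and $\Gamma\ge\sqrt S/C$ by~\eqref{eq:Gamma}. Hence~\eqref{eq:triangle} gives $|\zeta-\tilde\zeta|\le C\max|y-\tilde y|$. Together with~\eqref{eq:y} and $z-\zeta=\OO(\nu)$, this proves~\eqref{eq:dist}. \hfill$\square$
\medskip

We now turn the lemma into cone inequalities. Call pulse $n$ \emph{formed} if $z(n+\frac14)\ne0$ and
\[
|z(n+s)-r(s)\ee^{\ii\phi_n}|<\beta_0h(s),\qquad 2\sigma\le s\le1 .
\]
This is an open condition. We decrease $\beta_0$ so that it implies $|z(n+\frac14)|\ge1/C$. By the lemma with $l=j$, if pulse $n-k$ is formed, then pulse $n$ is formed and obeys the stronger bound~\eqref{eq:shape}. Define, with values in $(-\pi,\pi]$,
\[
\gamma_n=\phi_n-q\phi_{n-k},\qquad \psi_n=\tilde\phi_n-\phi_n\pmod{2\pi}.
\]
If pulse $n$ is formed in both solutions, then $|\psi_n|\le Cm_n$.

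Suppose that pulse $n-2k$ is formed in both solutions. Take $M=C_1\max_{n-2k\le i\le n}m_i$; if this is zero, the inequalities below are trivial. For a large enough $C_1$ depending on $D$, pulse $n-2k$ is a source of type (II) with $\beta=\beta_0$. By~\eqref{eq:shape}, pulse $n-k$ is then a source with $\beta=C\nu$. A second application of the lemma gives
\begin{equation}
\label{eq:step}
\gamma_n=\OO(\nu),\qquad m_n\le C|\psi_{n-k}|+C\nu M .
\end{equation}
The second inequality shows that $M\le C\max_{n-2k\le i<n}m_i$. If also $|\psi_{n-k}|\le1/q$, the congruence $\psi_n\equiv q\psi_{n-k}+\tilde\gamma_n-\gamma_n$ is an equality, and so $|\psi_n-q\psi_{n-k}|\le C\nu M$. Put $\alpha=\nu^{1/(2k+1)}$ and
\[
P_n=\max_{1\le i\le k}\Lambda^i|\psi_{n-i}|,\qquad N_n=\max_{1\le i\le2k}\alpha^im_{n-i}.
\]
Then $\nu M\le C\alpha N_n$ and $N_{n+1}\le\alpha\max(m_n,N_n)$. Moreover, $P_{n+1}/\Lambda$ is obtained from $P_n$ by replacing the entry $q|\psi_{n-k}|$ with $|\psi_n|$. Thus, with $\xi=C\alpha$,
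\begin{equation}
\label{eq:cone}
|P_{n+1}-\Lambda P_n|\le\xi N_n,\qquad N_{n+1}\le\xi\max(P_n,N_n).
\end{equation}
For $\xi<\min(\frac12,\Lambda-1)$ these inequalities have three consequences, familiar from the cone criterion~\cite{Katok}.

(C1) If $P_n\ge N_n$, then $(\Lambda-\xi)P_n\le P_{n+1}\le(\Lambda+\xi)P_n$ and $N_{n+1}\le\xi P_{n+1}$. In particular, the condition $P\ge N$ persists.

(C2) If~\eqref{eq:cone} holds and $P_n$ is bounded for $n\ge n_1$, then $N_{n+1}\le\xi N_n$ for these $n$. Indeed, $P_n>N_n$ would make $P$ unbounded by (C1).

(C3) If~\eqref{eq:cone} holds and $N_n$ is bounded for $n<n_1$, then $N_n\le\xi P_n$ for $n\le n_1$. Indeed, if $N_n>P_n$, the same holds at all earlier indices by (C1), and then $N_{n-i}\ge\xi^{-i}N_n$ is unbounded. So $N_n\le P_n$ throughout, and (C1) applies.

With these estimates we can construct the attractor. Let $\att$ consist of all admissible solutions on the whole axis whose pulses are all formed. They satisfy $|\zeta|\le\frac54$, $|z|\le\frac32$ and~\eqref{eq:shape}, so the defining strict inequalities hold with a uniform margin. Hence $\att$ is closed, and it is compact by the Arzel\`a-Ascoli theorem. As is usual for expanding maps~\cite{Katok}, we code a solution by the series
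\begin{equation}
\label{eq:code}
\Theta_n=\phi_n+\sum_{p\ge1}q^{-p}\gamma_{n+pk}.
\end{equation}
This sequence satisfies~\eqref{eq:solenoid} and depends continuously on the solution. It differs from $\phi_n$ by at most $C\nu$. If two members of $\att$ have the same code, then $|\psi_n|\le C\nu$ and~\eqref{eq:cone} holds for all $n$. By (C3), $N_n\le P_n$. Since $P_n$ is bounded, (C1) forces $P_n=N_n=0$. So the coding is injective.

To show that every code occurs, fix an integer $n_0$ and start at $s_0=n_0-\frac14-\frac12(j-1)\{d\}$. This point lies strictly between $n_0-\frac12$ and $n_0-(j-1)\{d\}$, so it differs from every $n-ld$ with $0\le l\le j$. For $n_0\le n<n_0+k$ we have $n-jd<s_0<n$. Hence $n-ld\in(s_0-d,s_0)$ for exactly one $l=l(n)$ between 1 and $j$. These $k$ points are distinct, because $d,\dots,(j-1)d$ are not integers. The remaining requirement on $\sigma$ is that the windows of order $j+1$ around them be disjoint and lie inside the initial interval. It can be met uniformly on the compact set $D$.

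Given real numbers $x_{n_0},\dots,x_{n_0+k-1}$, let the initial function equal $\exp(\ii x_n/2^{l(n)})$ in the respective windows, be linear between them, and be constant near the ends. It is admissible and provides sources of type (I). By the lemma, all pulses with $n\ge n_0$ obey~\eqref{eq:shape}, and $|\gamma_n|\le C\nu$ for $n\ge n_0+k$. For the first $k$ pulses, the series~\eqref{eq:code} gives $\Theta_n$ as $x_n$ plus a continuous real correction of size at most $C\nu$. By Brouwer's fixed point theorem, a continuous map of $\mathbb R^k$ at bounded distance from the identity is onto. So any prescribed element of $\Sigma$ can be matched at these $k$ indices, and hence for all $n\ge n_0$. Let $n_0\to-\infty$ and take a convergent subsequence. The limit is a member of $\att$ with the prescribed code. The coding is thus a continuous bijection of compact spaces, and so a homeomorphism.

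Two members of $\att$ that have the same state at some time coincide, because they are analytic in $s$. Analyticity of such solutions goes back to Nussbaum~\cite{Nussbaum}, and here it can be seen directly. The right side of Eq.~\eqref{eq:z} is a cubic polynomial in $z(s)$, $z(s-d)$ and their conjugates, whose coefficients are finite sums of harmonics. By the Leibniz rule and induction, the numbers $\sup_{\mathbb R}|z^{(p)}|/p!$ do not exceed the Taylor coefficients of the solution of $\Phi'(x)=K\ee^{Kx}(1+\Phi)^3$, $\Phi(0)=2$, which is analytic near zero. Thus taking the state at $t=0$ maps $\att$ homeomorphically onto its image. If $\omega\in2\pi\mathbb Z$, translation by one period preserves $\att$ and shifts the code. This proves (i).

For (ii), put $n_0=\lceil s_0\rceil$. By the uniform margins and continuous dependence on initial data, $\tilde z$ is admissible and its pulses $n_0,\dots,n_0+k-1$ are formed. Then so are all later ones. For $n\ge n_0+k$, the series~\eqref{eq:code} defines a solution of~\eqref{eq:solenoid} within $C\nu$ of $\tilde\phi_n$. Extend it backward to an element of $\Sigma$, and let $z\in\att$ have this code. Then $|\psi_n|\le C\nu$ for $n\ge n_0+k$, and (C2) with $n_1=n_0+2k$ gives (ii). The argument applies to every admissible solution with $k$ consecutive formed pulses. In particular, the basin contains all harmonic initial functions $X=2\sqrt A\cos(\omega_0t+\varphi)$ on the initial interval used above.

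Next we construct the expanding and contracting subspaces. Fix $z\in\att$, and let $v$ solve the variational equation from time $s_0$. Put $n_1=\lceil s_0\rceil+2k$. Apply~\eqref{eq:cone} to $z$ and the solution with initial state $\mathbf z(s_0)+\delta\mathbf v(s_0)$, divide by $\delta$, and let $\delta\to0$. Solutions are differentiable with respect to the initial state~\cite{HaleLunel}, so~\eqref{eq:cone} holds for $v$ at each $n\ge n_1$, now with
\[
m_n=\max_{0\le s\le1}|v(n+s)|/h(s),\qquad \psi_n=\operatorname{Im}\,(v/z)(n+\tfrac14).
\]
The quantities $P_n$ and $N_n$ are seminorms of $v$. Let $\|\mathbf v(s)\|_2^2=|v(s)|^2+\int_{s-d}^s|v|^2\dd u$. Up to constant factors, this norm is equivalent to the one given by the inner product of Ref.~\cite{KK16}. The initial function enters the integrated variational equation only through $v(s_0)$ and an integral with bounded coefficients. So the Gronwall inequality gives
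\begin{equation}
\label{eq:start}
\max_{[s_0,n_1]}|v|+P_{n_1}+N_{n_1}\le K\|\mathbf v(s_0)\|_2 .
\end{equation}
Define $\Es(s_0)$ as the set of initial states for which $v$ is bounded in forward time. The contraction estimate in (iii) follows from (C2) and~\eqref{eq:start}. It implies that $\Es(s_0)$ is closed, and invariance is clear.

Let $\mathcal U$ be the space of solutions of the variational equation on the whole axis that are bounded for $s\le0$. Define $\Eu(s)$ as the set of their states at time $s$. By (C3), $N_n\le\xi P_n$ on $\mathcal U$ for all $n$, so (C1) applies at every step. In particular, $P_n=0$ for one $n$ implies $v=0$. Thus each map $v\mapsto(\psi_{n-k},\dots,\psi_{n-1})$ is injective on $\mathcal U$. Also $|v|\le KP_{n_1}$ for $s\le n_1$. With~\eqref{eq:start}, this shows that $\|\mathbf v(s_0)\|$ and $P_{n_1}$ are comparable, uniformly in $s_0$. The expansion estimate in (iii) now follows from (C1).

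To see that $\dim\mathcal U=k$, take a real two-sided sequence with $x_n=qx_{n-k}$, and let $\tilde z\in\att$ have the code $\Theta_n+x_n$, where $\Theta_n$ is the code of $z$. The phase differences are represented by $x_n$ plus continuous corrections of size at most $C\nu$. Given $\boldsymbol\psi\in\mathbb R^k$ and a small $\delta>0$, Brouwer's theorem lets us choose $x_{-k},\dots,x_{-1}$ so that these representatives equal $\delta\boldsymbol\psi$ at $n=-k,\dots,-1$. Then $|x_n|\le C\nu$ and $|\psi_n|\le C\nu$ for all $n<0$. By (C3) and (C1), $N_n\le P_n\le P_0\le q\delta|\boldsymbol\psi|$ for $n\le0$. So $(\tilde z-z)/\delta$ is bounded on $s\le0$ uniformly in $\delta$, and by Eq.~\eqref{eq:z} so is its derivative. A subsequence converges, as $\delta\to0$, to a solution of the variational equation. Continued forward, it is an element of $\mathcal U$ with $(\psi_{-k},\dots,\psi_{-1})=\boldsymbol\psi$. Hence $\dim\Eu=\dim\mathcal U=k$.

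The two growth estimates show that $\Eu\cap\Es=\{0\}$. It remains to decompose an arbitrary solution $v$ starting at $s_0$. For each $n>n_1$ there is $\vu\in\mathcal U$ with $P_n(v-\vu)=0$, since an injective linear map of $\mathcal U$ into $\mathbb R^k$ is onto. By (C1), $P_i(v-\vu)\le N_i(v-\vu)$ for $n_1\le i\le n$. At $i=n_1$ this gives
\[
P_{n_1}(\vu)\le P_{n_1}(v)+N_{n_1}(v)+\xi P_{n_1}(\vu).
\]
So $P_{n_1}(\vu)\le K\|\mathbf v(s_0)\|_2$, independently of $n$. Let $n\to\infty$ and take a limit point $\vu$ in the finite-dimensional space $\mathcal U$. For $v-\vu$ we now have $P_i\le N_i$, and hence $N_{i+1}\le\xi N_i$, at all $i\ge n_1$. Its initial state therefore lies in $\Es(s_0)$, which completes (iii). The same bound shows that the projection onto $\Eu$ along $\Es$ has norm at most $K$ with respect to $\|\cdot\|_2$. The reciprocal of the norm of such a projection is the sine of the angle between the subspaces. This proves (iv) and the theorem.

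We can now describe the three cases that occur as the delay is varied.

The first case is $k-\frac12\le\tau/T<k$, where $j=1$ and no relay is involved. The phases follow the doubling rule $\Theta_n=2\Theta_{n-k}$. Exactly $k$ Lyapunov exponents are positive, and by (iii) they equal $T^{-1}(k^{-1}\ln2+O(\xi))$. All other perturbations decay at a rate of at least $T^{-1}\ln(1/\xi)$. In the range~\eqref{eq:regime} this establishes the Smale-Williams attractor proposed in Ref.~\cite{KuzPon}, including the ratio $\tau/T=\frac34$ tested in Ref.~\cite{KK16}. It also establishes, for every $k$, the hyperchaos expected in Refs.~\cite{Baranov,KK20} at $\tau/T=k-\frac12$. The angles are separated from zero at every point of the attractor, also when the two driving frequencies are incommensurate.

The second case is $0<\{\tau/T\}<\frac12$, where $j\ge2$. For $\frac14\le\tau/T<\frac12$ the phase is multiplied by 4 in each period, for $\frac16\le\tau/T<\frac14$ by 8, and so on. Larger multipliers have been obtained before in coupled oscillators by tuning to higher harmonics~\cite{Doroshenko}. Here they come from repeated passages through one quadratic element. For delays slightly above $T$ the relays also raise the number of expanding directions. At $\tau/T=1+1/(2j)$ the rule is
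\[
\Theta_n=2^j\,\Theta_{n-j-1},
\]
and $j+1$ exponents are positive. Thus hyperbolic hyperchaos of arbitrarily high order is possible although the delay line holds less than one and a half periods of the modulation. The threshold $\nu_0$ depends on that order. For periodic driving the topological entropy of the stroboscopic map on the attractor is that of the shift on $\Sigma$, namely $j\ln2$.

The last case is that of an integer $d$, and it shows why these values must be excluded. The chain $n-d,n-2d,\dots$ never meets a developed pulse. Put $V(s)=U(s,\frac12)=\exp(-L\pi^{-1}\cos^2\pi s)$ and $W=|\zeta|/V$. Since $V(s-d)=V(s)$, Eq.~\eqref{eq:zeta} gives, for any admissible solution and for the right derivative,
\[
W'\le-LV^2W^3+C\nu W_*\ \text{ on }[s-1,s],\qquad W_*=\max_{[s-1-d,\,s]}W .
\]
As a function of $u$, the sum $(2L\int_{s-1}^uV^2)^{-1/2}+C\nu W_*(u-s+1)$ satisfies the opposite differential inequality and is infinite at $u=s-1$. It therefore bounds $W$. The integral of $V^2$ over a period is at least $L^{-1/2}/C$, so $W(s)\le CL^{-1/4}+W_*/2$ for small $\nu$. It follows that $W$ is bounded and that $\limsup W\le CL^{-1/4}$. Every admissible solution thus eventually satisfies
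\[
|z(s)|\le CL^{-1/4}\exp(-L\pi^{-1}\cos^2\pi s),
\]
and has no formed pulses. This does not rule out complicated motion of small amplitude.

In summary, the oscillator~\eqref{eq:main} has a uniformly hyperbolic solenoid attractor for each noninteger $\tau/T$ in the range~\eqref{eq:regime} with small $\nu$, and its type is given by~\eqref{eq:jk}. The result is asymptotic. We have not evaluated $\nu_0$, and we do not claim that the attractor is the only one. The numerical example of Ref.~\cite{KK16}, with $L\approx14$, $\omega\approx38$ and $\eta\approx1$, lies outside this range, and the second case has not been reported at such moderate values. A proof at those parameters, and a description of the transitions between solenoids of different types, remain open.

\end{document}
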